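\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Smooth roots of quasianalytic polynomials]{A short proof of Thilliez's theorem on smooth roots of quasianalytic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Thilliez proved that if a $C^\infty$ germ of one real variable is a root of a monic polynomial over a quasianalytic Denjoy-Carleman ring stable under derivation, then it lies in that ring. His proof relies on Puiseux's theorem and Artin approximation. We give a short, self-contained proof that needs only the formulas of Leibniz and Taylor and the contraction principle. The same argument yields his theorem on ultraholomorphic functions in sectors, without its strong non-quasianalyticity assumption.
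\end{abstract}

\maketitle

\section*{Introduction}

It has long been known that a smooth solution of an analytic equation is analytic:

\begin{thm}[\cite{Ma, Sic}]\label{classic}
A $C^\infty$ germ at $0\in\mathbb{R}^n$ whose graph lies in the zero set of a non-zero real-analytic germ is itself real-analytic.
\end{thm}

Thilliez \cite[Theorem 2]{Th} found a quasianalytic counterpart for polynomial equations with one parameter. Let $\mathcal{E}_1(M)$ be a quasianalytic Denjoy-Carleman ring, stable under derivation, and let $\varphi\in\mathcal{E}_1(M)[y]$ be monic. Then every $C^\infty$ germ $h$ with $\varphi(x,h(x))=0$ lies in $\mathcal{E}_1(M)$. In his proof, a quasianalytic form of Puiseux's theorem first gives $h(x^m)\in\mathcal{E}_1(M)$ for some $m$. The exponent is then removed by the approximation theorem of Rotthaus \cite{Ro}, for which the ring must be known to be henselian and excellent, and the two half-lines are treated separately when $m$ is even. Belotto da Silva, Biborski and Bierstone \cite{BBB} later solved much more general equations, in any number of variables. They use resolution of singularities, and their solutions may belong to a larger class.

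In Section \ref{real} we prove Thilliez's theorem, for any non-zero polynomial $\varphi$, without quoting any result on Denjoy-Carleman classes or on local rings. There are three steps. An equation $y=xB(x,y)$ can be solved in $\mathcal{E}_1(M)$, because the factor $x$ makes its right-hand side a contraction (Lemma \ref{fixed}). One substitution brings a suitable $y$-derivative of $\varphi$ to this form, and so produces an element $g$ of $\mathcal{E}_1(M)$ with the same Taylor series as $h$ (Lemma \ref{lift}). Finally, the flat germ $h-g$ is a root of a quasianalytic polynomial, and this forces it to vanish (Theorem \ref{main}).

Section \ref{sector} deals with the second result of \cite{Th}, on sectors of the Riemann surface of the logarithm. The original proof uses an Artin theorem for formal series of controlled growth and a Borel-Ritt extension theorem. Lemma \ref{lift} replaces both, so that strong non-quasianalyticity is no longer required (Theorem \ref{main2}).

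The devices we use are old; our contribution is to show that they suffice. The norms are those of Dales and Davie \cite{DD}, on shrinking intervals as in the Banach algebra treatment of convergent series \cite{GR}. Lemma \ref{fixed} is a special case of Komatsu's implicit function theorem \cite{Ko}, proved here directly. The substitution in Lemma \ref{lift} is the one behind the Hensel-Newton lemma and Tougeron's implicit function theorem \cite{Gre, Tou}, and is familiar from Eisenstein's theorem on algebraic series (see \cite{Rond}). The last step is modelled on the end of Thilliez's proof for sectors. Carried over to the real line, it makes Puiseux's theorem unnecessary.

\section{The Ultradifferentiable Case}\label{real}

\subsection{Sequences and notation}
We fix a non-decreasing sequence $M=(M_j)_{j\geq0}$ with $M_0=1$ which is logarithmically convex, meaning that $M_{j+1}/M_j$ is non-decreasing. In particular,
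\begin{equation}\label{super}
M_j\geq 1\quad\text{and}\quad M_iM_j\leq M_{i+j}\quad\text{for all } i,j\geq 0.
\end{equation}
Functions may be real or complex valued. We write $\widehat f$ for the Taylor series at $0$ of a $C^\infty$ germ $f$, and call $f$ \emph{flat} if $\widehat f=0$. For a polynomial $\varphi$ in $y$ with $C^\infty$ coefficients, $\widehat\varphi$ is obtained by expanding each coefficient. The \emph{order} of $f$ is the largest $n$ such that $x^n$ divides $\widehat f$; it is infinite if $f$ is flat.

\subsection{Denjoy-Carleman germs}\label{germs}
A $C^\infty$ germ $f$ at $0\in\mathbb{R}$ belongs to $\mathcal{E}_1(M)$ if there are $C,\sigma>0$ such that $|f^{(j)}|\leq C\sigma^jj!M_j$ for all $j$, on a neighborhood of $0$ independent of $j$. Equivalently, the quantity
\begin{equation}\label{norm}
\|f\|_t=\sum_{j\geq0}\frac{t^j}{j!M_j}\sup_{|x|\leq t}|f^{(j)}(x)|,
\end{equation}
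which is non-decreasing in $t$, is finite for some $t>0$.

Let $E_t$ be the space of $C^\infty$ functions on $[-t,t]$ with $\|f\|_t<\infty$. It is complete, since a Cauchy sequence converges uniformly together with each of its derivatives. The Leibniz formula and \eqref{super} give
\begin{equation}\label{algebra}
\|fg\|_t\leq\|f\|_t\|g\|_t,\qquad \|1\|_t=1,\qquad \|x\|_t=t+t/M_1\leq 2t.
\end{equation}
Thus $E_t$ is a Banach algebra, and $\mathcal{E}_1(M)$ is an algebra containing the polynomials.

The ring $\mathcal{E}_1(M)$ is \emph{quasianalytic} if its only flat element is $0$. It is \emph{stable under derivation} if it contains $f'$ whenever it contains $f$. In the latter case,
\begin{equation}\label{div}
\text{if } f\in\mathcal{E}_1(M) \text{ has order at least } n, \text{ then } f/x^n\in\mathcal{E}_1(M).
\end{equation}
Indeed, if $f(0)=0$, then $f(x)/x=\int_0^1f'(sx)\,ds$ has $\|\cdot\|_t$-norm at most $\|f'\|_t$, and we repeat this $n$ times.

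\subsection{Formal roots}
The first lemma contains the only estimate of the proof.

\begin{lem}\label{fixed}
For every $B\in\mathcal{E}_1(M)[y]$ there is $v\in\mathcal{E}_1(M)$ such that $v=xB(x,v)$.
\end{lem}

\begin{proof}
Write $B=\sum_j b_jy^j$. The finite sum $K=\sum_j(j+1)\|b_j\|_t$ stays bounded as $t\to0$, so we can fix $t$ with $2tK<1$. Put $T(v)=xB(x,v)$. For $v$ and $w$ in the closed unit ball of $E_t$ we have $\|v^j\|_t\leq1$ and $\|v^j-w^j\|_t\leq j\|v-w\|_t$. Hence, by \eqref{algebra},
\begin{equation*}
\|T(v)\|_t\leq 2tK\quad\text{and}\quad\|T(v)-T(w)\|_t\leq 2tK\|v-w\|_t.
\end{equation*}
So $T$ is a contraction of this ball into itself, and it has a fixed point.
\end{proof}

\begin{lem}\label{lift}
Suppose that $\mathcal{E}_1(M)$ is stable under derivation. Let $\varphi\in\mathcal{E}_1(M)[y]$ satisfy $\widehat\varphi\neq0$, and let $H$ be a formal power series with $\widehat\varphi(x,H)=0$. Then $H=\widehat g$ for some $g\in\mathcal{E}_1(M)$.
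\end{lem}

\begin{proof}
If $H$ has multiplicity $m$ as a root of $\widehat\varphi$, we replace $\varphi$ by $\partial_y^{m-1}\varphi$. The root is now simple, so that
\begin{equation}\label{simple}
\partial_y\widehat\varphi(x,H)\equiv cx^\nu \pmod{x^{\nu+1}}
\end{equation}
for some integer $\nu\geq0$ and some constant $c\neq0$. Let $P$ be the truncation of $H$ at degree $\nu+1$. Replacing $H$ by $H-P$ and $\varphi(x,y)$ by $\varphi(x,P+y)$, we may also assume that $x^{\nu+2}$ divides $H$.

Write $\varphi=\sum_j a_jy^j$. By \eqref{simple} we have $\widehat{a}_1\equiv cx^\nu \pmod{x^{\nu+1}}$, and therefore $x^{2\nu+2}$ divides $\widehat{a}_0=-\widehat{a}_1H-\widehat{a}_2H^2-\cdots$. It follows that every coefficient of
\begin{equation*}
\varphi(x,x^{\nu+1}y)-cx^{2\nu+1}y=a_0+x^{\nu+1}(a_1-cx^\nu)\,y+\sum_{j\geq2}x^{j(\nu+1)}a_j\,y^j
\end{equation*}
has order at least $2\nu+2$. By \eqref{div}, there is $B\in\mathcal{E}_1(M)[y]$ such that
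\begin{equation*}
\varphi(x,x^{\nu+1}y)=cx^{2\nu+1}\big(y-xB(x,y)\big).
\end{equation*}
The series $U=H/x^{\nu+1}$ thus satisfies $U=x\widehat B(x,U)$. This equation has only one formal solution, because it determines each coefficient of $U$ from the preceding ones. Hence $U=\widehat v$, with $v$ given by Lemma \ref{fixed}, and we take $g=x^{\nu+1}v$.
\end{proof}

\subsection{Smooth roots}
Thilliez's theorem is the monic case of the following statement.

\begin{thm}\label{main}
Let $\mathcal{E}_1(M)$ be quasianalytic and stable under derivation, and let $\varphi$ be a non-zero element of $\mathcal{E}_1(M)[y]$. Then every $C^\infty$ germ $h$ at $0\in\mathbb{R}$ with $\varphi(x,h(x))=0$ lies in $\mathcal{E}_1(M)$.
\end{thm}

\begin{proof}
We have $\widehat\varphi(x,\widehat h)=0$, and $\widehat\varphi\neq0$ by quasianalyticity. Lemma \ref{lift} gives $g\in\mathcal{E}_1(M)$ such that $f=h-g$ is flat. Factor out the largest possible power of $y$ in
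\begin{equation*}
\varphi(x,g(x)+y)=y^kq(x,y),
\end{equation*}
so that $q(x,0)$ is a non-zero element of $\mathcal{E}_1(M)$. By quasianalyticity, $q(x,0)$ is not flat. The germ $q(x,f(x))$ has the same Taylor series as $q(x,0)$, so it does not vanish for small $x\neq0$. Since $f(x)^kq(x,f(x))=\varphi(x,h(x))=0$, we conclude that $f=0$, that is, $h=g$.
\end{proof}

\begin{rem}
Quasianalyticity is used only in this last proof, and it cannot be dropped. A counter-example is given in \cite[Section 1.5]{Th}, and \cite[Section 2.1]{Th2} gives one in every Gevrey class.
\end{rem}

\begin{rem}
The argument is tied to one variable, where every non-zero formal series is a monomial times a unit. In two variables, Belotto da Silva and Kiro \cite[Section 1.1]{BK} have shown that the analogue of Theorem \ref{main} fails in certain quasianalytic classes, already for non-monic equations of degree one. We do not address the question about monic equations in several variables raised in \cite[Remark 2]{Th}.
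\end{rem}

\section{The Ultraholomorphic Case}\label{sector}

\subsection{Functions on sectors}\label{spaces}
For $\gamma>0$ and $r>0$, let $S_{\gamma,r}$ be the sector $\{|\arg z|<\gamma\pi/2,\ |z|<r\}$ of the Riemann surface of the logarithm. Let $\mathcal{A}^\infty(S_{\gamma,r})$ be the algebra of holomorphic functions $f$ on $S_{\gamma,r}$ such that each $f^{(j)}$, $j\geq0$, is bounded. The subalgebra $\mathcal{A}_M(S_{\gamma,r})$ consists of those $f$ for which $\sup|f^{(j)}|\leq C\sigma^jj!M_j$ for all $j$, with $C$ and $\sigma$ depending on $f$.

Any two points of $S_{\gamma,t}$ are joined in $S_{\gamma,t}$ by a path of length at most $(1+\gamma\pi)t$. Hence all derivatives of an element $f$ of $\mathcal{A}^\infty(S_{\gamma,r})$ have limits at the vertex. These define the series $\widehat f$, and Taylor's formula holds along each ray.

We now assume that $M$ has \emph{moderate growth}: for some $A\geq1$,
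\begin{equation}\label{modg}
M_{i+j}\leq A^{i+j}M_iM_j\quad\text{for all } i,j\geq0.
\end{equation}
Taking $i=1$ shows that $\mathcal{A}_M(S_{\gamma,r})$ is stable under derivation. Fix $\gamma$, and consider the algebra of germs at the vertex of elements of the spaces $\mathcal{A}_M(S_{\gamma,t})$, $t>0$. Take the supremum in \eqref{norm} over $S_{\gamma,t}$, and let $E_t$ be the space of holomorphic functions on $S_{\gamma,t}$ of finite norm. Then $E_t$ is again complete, and \eqref{algebra} and \eqref{div} hold for the same reasons as before. The proofs of Lemmas \ref{fixed} and \ref{lift} use nothing else, so both lemmas hold for this algebra of germs.

\subsection{Smooth roots on sectors}
The next result is \cite[Theorem 3]{Th} when $\varphi$ is monic and $M$ is, in addition, strongly non-quasianalytic.

\begin{thm}\label{main2}
Let $M$ have moderate growth, and let $\varphi\in\mathcal{A}_M(S_{\gamma,r})[w]$ satisfy $\widehat\varphi\neq0$. If $h\in\mathcal{A}^\infty(S_{\gamma,r})$ and $\varphi(z,h(z))=0$ on $S_{\gamma,r}$, then $h\in\mathcal{A}_M(S_{\gamma',r'})$ whenever $0<\gamma'<\gamma$ and $0<r'<r$.
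\end{thm}

\begin{proof}
Lemma \ref{lift} gives $\rho\in(0,r)$ and $g\in\mathcal{A}_M(S_{\gamma,\rho})$ such that $f=h-g$ is flat. Write $\varphi(z,g(z)+w)=\sum_ic_i(z)w^i$, with $c_i\in\mathcal{A}_M(S_{\gamma,\rho})$. Let $k$ be the least index for which $c_k$ is not flat, and let $\nu$ be the order of $c_k$. Such an index exists since $\widehat\varphi\neq0$, and $k\geq1$ since $\widehat{c}_0=\widehat\varphi(z,\widehat h)=0$. The equation for $h$ reads
\begin{equation}\label{split}
f^kq=-\sum_{i<k}c_if^i,\quad\text{where}\quad q=\sum_{i\geq k}c_if^{i-k}.
\end{equation}
We have $\widehat q=\widehat{c}_k$. After decreasing $\rho$, we may thus assume that $|f|\leq1$ and $|q(z)|\geq\varepsilon|z|^\nu$ on $S_{\gamma,\rho}$, for some $\varepsilon>0$. The $c_i$ with $i<k$ are flat, so Taylor's formula gives constants $C$ and $\sigma$ with $\sum_{i<k}|c_i(z)|\leq C\sigma^nM_n|z|^n$ for all $n\geq0$. With $n=kj+\nu$, we obtain from \eqref{split}
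\begin{equation*}
|f(z)|^k\leq\varepsilon^{-1}C\sigma^{kj+\nu}M_{kj+\nu}|z|^{kj}.
\end{equation*}
Applying \eqref{modg} $k$ times gives $M_{kj+\nu}\leq A^{k(kj+\nu)}M_j^kM_\nu$. On taking $k$-th roots, we find constants $C_1$ and $\sigma_1$ such that
\begin{equation}\label{small}
|f(z)|\leq C_1\sigma_1^jM_j|z|^j\quad\text{for all } j\geq0 \text{ and } z\in S_{\gamma,\rho}.
\end{equation}

Choose $\delta\in(0,1)$ so that, for every $z\in S_{\gamma',\rho/2}$, the closed disc with center $z$ and radius $\delta|z|$ lies in $S_{\gamma,\rho}$. Cauchy's inequality on this disc and \eqref{small} give $|f^{(j)}(z)|\leq C_1(2\sigma_1/\delta)^jj!M_j$. Thus $f$ belongs to $\mathcal{A}_M(S_{\gamma',\rho/2})$, and so does $h=g+f$. The rest of $S_{\gamma',r'}$ is relatively compact in $S_{\gamma,r}$. There the required bounds on $h$ follow from Cauchy's inequalities, since $M_j\geq1$.
\end{proof}

\begin{rem}
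Apart from stability under derivation, moderate growth serves only to take the $k$-th root that leads to \eqref{small}. The example in \cite[Section 2.3]{Th} shows that this assumption cannot be omitted.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBB} A. Belotto da Silva, I. Biborski, E. Bierstone, \emph{Solutions of quasianalytic equations}, Selecta Math. (N.S.) \textbf{23} (2017), 2523--2552; arXiv:1605.01425.

\bibitem{BK} A. Belotto da Silva, A. Kiro, \emph{Division and noetherianity in quasianalytic Denjoy-Carleman classes}, arXiv:2610.40265 (2026).

\bibitem{DD} H. G. Dales, A. M. Davie, \emph{Quasianalytic Banach function algebras}, J. Funct. Anal. \textbf{13} (1973), 28--50.

\bibitem{GR} H. Grauert, R. Remmert, \emph{Analytische Stellenalgebren}, Springer, 1971.

\bibitem{Gre} M. J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966), 59--64.

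\bibitem{Ko} H. Komatsu, \emph{The implicit function theorem for ultradifferentiable mappings}, Proc. Japan Acad. Ser. A \textbf{55} (1979), 69--72.

\bibitem{Ma} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem{Rond} G. Rond, \emph{About Eisenstein's theorem}, survey article, available from the author's web page.

\bibitem{Ro} C. Rotthaus, \emph{On the approximation property of excellent rings}, Invent. Math. \textbf{88} (1987), 39--63.

\bibitem{Sic} J. Siciak, \emph{A characterization of analytic functions of $n$ real variables}, Studia Math. \textbf{35} (1970), 293--297.

\bibitem{Th} V. Thilliez, \emph{Smooth solutions of quasianalytic or ultraholomorphic equations}, Monatsh. Math. \textbf{160} (2010), 443--453; arXiv:0809.2057, whose numbering we follow.

\bibitem{Th2} V. Thilliez, \emph{Functions with ultradifferentiable powers}, Results Math. \textbf{75} (2020), Paper No. 79; arXiv:1909.00177.

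\bibitem{Tou} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\end{thebibliography}

\end{document}
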